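# Extremal contractions of non-algebraic Kähler threefolds: a direct proof

Claude

*Autonomous unpublished manuscript*

## Introduction

In [Pe98] Peternell carried Mori's contraction theorem over to non-algebraic compact Kähler threefolds $X$ under any one of three hypotheses: (I) $X$ has an algebraic approximation; (II) $\kappa(X)=2$; (III) $X$ has a good minimal model. This note gives a short direct proof which needs none of them.

**Main Theorem** *Let $X$ be a smooth non-algebraic compact Kähler threefold whose canonical bundle is not nef.*

*(1) There is a rational curve $C\subset X$ with $K_X\cdot C<0$.*

*(2) There is a holomorphic surjection $\varphi:X\to Y$ onto a normal complex space, with $\varphi_*\mathcal O_X=\mathcal O_Y$, of one of three kinds.*

- *(a) $\varphi$ is a $\mathbf P_1$-bundle or a conic bundle over a smooth non-algebraic surface.*
- *(b) $\varphi$ is bimeromorphic and collapses a prime divisor $E$ to a point. The pair $(E,N_E)$ is*
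$$(\mathbf P_2,\mathcal O(-1)),\quad(\mathbf P_2,\mathcal O(-2)),\quad(\mathbf P_1\times\mathbf P_1,\mathcal O(-1,-1))\quad\text{or}\quad(Q_0,\mathcal O(-1)),$$
*with $Q_0$ the quadric cone.*
- *(c) $\varphi$ is the blow-up of a smooth curve in a smooth threefold $Y$.*

*In every case $Y$ is a Kähler space and $\varphi$ is the contraction of an extremal ray of $\overline{NE}(X)$. Case (a) forces $\kappa(X)=-\infty$, so it does not occur under (II) or (III).*

This contains the theorem of [Pe98], where the Kähler property and extremality were left open in case (c). The stronger statement is known today, and only the proof is claimed to be new.

The original argument, continued in [Pe01], uses projective Mori theory, abundance for projective threefolds, and the classification of non-splitting families in [CP97]. The later route starts from Brunella's theorem [Br06] that $X$ is uniruled unless $K_X$ is pseudoeffective. It continues through the cone and contraction theorems of Höring and Peternell [HP16], [HP15], which use divisorial Zariski decompositions, bend and break, and Păun's positivity theorem for relative adjoint classes. The contractions then still have to be classified. In arbitrary dimension, Hacon and Xie [HX26] construct contractions by an induction involving the minimal model program and Ou's uniruledness criterion [Ou25]. None of these results is used below.

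Here is the method. A general Kähler class $\omega$, suitably scaled, gives a nef class $\alpha=K_X+\omega$ which supports a single ray (sect. 1).

Suppose $\alpha^3=0$. The kernel of a holomorphic 2-form $\sigma$ is a foliation by curves. We solve $\operatorname{Ric}g_t=t\omega-g_t$ for $t>1$. The main observation is that the maximum principle bounds $|\sigma|_{g_t}$ independently of $t$. Since the volume of $g_t$ tends to zero as $t\to1$, a Schwarz lemma on the leaves then produces rational curves of $\omega$-area at most 2 (sect. 2). This one argument replaces the theorems of both Brunella and Păun. The curves it produces are the fibres of a conic bundle (sect. 3).

Suppose $\alpha^3>0$. The Demailly–Păun criterion gives a surface $E$ with $\alpha^2\cdot E=0$. We identify $E$ by Riemann–Roch or by a dimension count for curves of degree at most two, so no classification of non-normal surfaces is needed (sect. 4). Gluing potentials shows that $Y$ is Kähler (sect. 5).

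Several ideas are borrowed. The foliation $\ker\sigma$ is the one used in [Br06]. Combining a twisted Kähler–Einstein equation with a Schwarz lemma follows Wu and Yau [WY16]. The role of the dual Kähler cone was seen in [Pe98], and Ein's deformation lemma is applied to Kähler threefolds in [Pe98], [Pe01]. Supporting classes and the adjunction inequality in (4.3) are used as in [HP16]. The cohomological computations in (3.1) and (4.2) are modelled on Mori's [Mo82], and the gluing is standard, cp. [DP04]. Fibrations attached to nef adjoint classes of volume zero on threefolds were obtained from [HP15] in [TZ15]. For other recent analytic constructions of rational curves see [DGX26], [LSWZ26].

## Preliminaries

**(0.1)** Throughout, $X$ is as in the Main Theorem and $K=K_X$. By Kodaira's embedding theorem, $X$ has no rational Kähler class and carries a holomorphic 2-form $\sigma\ne0$.

Let $\mathcal K\subset H^{1,1}(X,\mathbf R)$ be the Kähler cone. By the $\partial\bar\partial$-lemma, its closure consists of the nef classes. Its dual cone $\overline{NA}(X)\subset H^{2,2}(X,\mathbf R)$ contains the closed cone $\overline{NE}(X)$ generated by the classes of curves.

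Curves and surfaces in $X$ are irreducible and reduced. A *CM curve* is a compact subspace of pure dimension one without embedded points, possibly reducible or non-reduced. We identify Hermitian metrics with their $(1,1)$-forms. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\operatorname{Ric}g=-dd^c\log\det(g_{j\bar k})$, so that $\operatorname{Ric}g$ represents $c_1$.

Apart from textbook material and surface theory, we use the following general results.

**(0.2) Hodge index theorem.** The intersection form on $H^{1,1}$ of a smooth compact Kähler surface is non-degenerate with one positive eigenvalue. So is the form $\omega\cdot x\cdot y$ on $H^{1,1}(X,\mathbf R)$ for $\omega\in\mathcal K$. For such a form $q$:

*If $q(x,x)\ge0$, $q(y,y)\ge0$, $q(x,y)=0$ and $y\neq0$, then $x\in\mathbf Ry$.*

**(0.3) The Kähler cone** [DP04, 0.1, 0.5]. Let $\alpha$ be a nef class. If $\alpha^{\dim V}\cdot V>0$ for all irreducible subvarieties $V\subset X$ of positive dimension, then $\alpha$ is Kähler. If $\alpha^3>0$, then $\alpha$ contains a Kähler current which is smooth outside a proper analytic subset $\Sigma$. In particular $\alpha\cdot C>0$ for all curves $C\not\subset\Sigma$.

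**(0.4) Two analytic facts.**

(a) (Aubin, Yau [Ya78].) Given a Kähler form $g_0$ and a volume form $\Omega$ on $X$, there is a Kähler form $g=g_0+dd^cu$ with $g^3=e^u\Omega$. Consequently, if $\theta$ is a closed real $(1,1)$-form and $K+[\theta]$ is Kähler, this class contains a metric with $\operatorname{Ric}g=\theta-g$. To see this, choose $\Omega$ with Ricci form $\theta-g_0$.

(b) (Cheng–Yau [CY75].) Let $\mu$ be a complete metric on a Riemann surface with curvature bounded below. A smooth function $w\ge0$ with $dd^cw\ge(w^2-w)\mu$ satisfies $w\le1$. This is the Omori–Yau maximum principle applied to $(1+w)^{-1/2}$.

**(0.5) Families of curves.**

(a) The irreducible components of the reduced Douady space of $X$ are compact [Fu78]. Taking the associated cycle maps them holomorphically to the cycle space [Ba75].

(b) Call a non-constant map $f:\mathbf P_1\to X$ *free* if $f^*T_X$ is globally generated. For almost every $x\in X$, all such maps through $x$ are free. This is Sard's theorem for $f\mapsto f(0)$ on the countably many smooth strata of $\operatorname{Hol}(\mathbf P_1,X)$.

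(c) (Ein's lemma, see [Ko96, II.1.16].) At a CM curve $Z$, the Douady space has dimension at least $-K\cdot Z$.

The reason for (c) does not involve projectivity. By Hilbert–Burch, $Z$ has no local obstructions, so the dimension is at least $\chi(N_Z)$. Since $N_Z=\mathcal Ext^1(I_Z,I_Z)$, Riemann–Roch gives $\chi(N_Z)=\chi(\mathcal O_X)-\chi(I_Z,I_Z)=-K\cdot Z$. We need only reduced curves and double structures on smooth curves.

**(0.6) Relative Kodaira vanishing** [Na87, 3.7]. Let $f:X\to T$ be a holomorphic surjection with $-K$ ample on the fibres. If $L$ is a line bundle ample on the fibres, then $R^if_*(K+L)=0$ for $i>0$. If $f$ is bimeromorphic, this also holds for trivial $L$.

**(0.7) Exceptional divisors.**

(a) [Gr62] A prime divisor with ample conormal bundle can be blown down to a normal point.

(b) [FN71] Suppose a smooth divisor is a $\mathbf P_1$-bundle over a curve $\Gamma$ and has degree $-1$ on the fibres. Then it is the exceptional divisor of the blow-up of a manifold along $\Gamma$.

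(c) [KO73] Let $P$ be ample on an irreducible reduced compact surface, with $d=P^2\in\{1,2\}$ and $h^0(P)=d+2$. Then the surface is $\mathbf P_2$ if $d=1$ and a quadric in $\mathbf P_3$ if $d=2$. In both cases $P=\mathcal O(1)$.

## 1. Choice of the ray

**1.1 Lemma** *There is a Kähler class $\omega$ such that $\alpha=K+\omega$ is nef but not Kähler, and $R=\overline{NA}(X)\cap\alpha^\perp$ is a ray.*

**Proof.** Since $K$ is not nef, the function
$$\tau(\omega)=\sup\{t\mid\omega+tK\in\mathcal K\}$$
is finite on $\mathcal K$. It is positive, concave and homogeneous of degree one. Hence it is differentiable at some $\omega$ with $\tau(\omega)=1$. Then $\alpha\in\partial\mathcal K$, so $R\ne0$.

A non-zero $\gamma\in R$ can be scaled so that $\omega\cdot\gamma=-K\cdot\gamma=1$. Then $\tau(\omega')\le\omega'\cdot\gamma$ for all $\omega'\in\mathcal K$, with equality at $\omega$. Thus $\gamma$ is the differential of $\tau$ at $\omega$, and so is unique. ∎

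**(1.2)** We fix these $\omega,\alpha,\gamma$, and also write $\omega$ for a Kähler form in the class. Call a curve $C$ *null* if $\alpha\cdot C=0$. Then $[C]=d\gamma$, where the *degree* $d=-K\cdot C=\omega\cdot C$ is a positive integer. As $\alpha$ is nef, all components of an effective cycle with class in $R$ are null. Call a surface $E$ *null* if $\alpha\cdot\omega\cdot E=0$.

**1.3 Lemma** *A null surface $E$ satisfies $E\cdot\gamma<0$.*

**Proof.** The class $\omega\cdot E$ is a non-zero element of $R$, so we must show $\omega\cdot E^2<0$. Otherwise (0.2) gives $\alpha=cE$, that is, $\omega=cE-K$. Replacing $c$ by a nearby rational number gives a rational Kähler class, contrary to (0.1). ∎

**1.4 Lemma** *Let $C\simeq\mathbf P_1$ be a null curve of degree one. There is at most one CM curve $Z$ with cycle $2C$ and $\chi(\mathcal O_Z)\le1$. There is none if and only if $N_C\simeq\mathcal O\oplus\mathcal O(-1)$.*

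**Proof.** By adjunction, $N_C^*=\mathcal O(k)\oplus\mathcal O(1-k)$ with $k\le0$. A CM curve with cycle $2C$ satisfies $I_C^2\subset I_Z\subset I_C$. Such curves correspond to the invertible quotients $I_C/I_Z=\mathcal O(m)$ of $N_C^*$, and $\chi(\mathcal O_Z)=m+2$. A quotient with $m<0$ exists exactly when $k<0$, and it is then the projection to $\mathcal O(k)$. ∎

## 2. Rational leaves

The kernel of $\sigma$ defines a non-singular foliation by Riemann surfaces on $X^\circ=\{\sigma\ne0\}$. This section proves

**2.1 Theorem** *If $\alpha^3=0$, some leaf $\ell$ is a smooth rational null curve of degree two with trivial normal bundle.*

Scale $\sigma$ so that $|\sigma|_\omega\le1$. For $t>1$ the class $K+t\omega$ is Kähler. By (0.4a) it contains a metric $g_t$ with
$$\operatorname{Ric}g_t=t\omega-g_t.$$

**2.2 Lemma** *We have $|\sigma|_{g_t}\le1$ everywhere.*

**Proof.** Work at a maximum point of $|\sigma|_{g_t}$. In dimension three every 2-form is decomposable, so there is a $g_t$-unitary basis $e_1,e_2,e_3$ in which $\sigma$ is a multiple of $e_1^*\wedge e_2^*$. Bochner's formula gives
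$$0\ge\Delta|\sigma|_{g_t}^2=|\nabla\sigma|_{g_t}^2+2\pi|\sigma|_{g_t}^2\sum_{j=1}^2(\operatorname{Ric}g_t)(e_j,\bar e_j).$$
Hence $t(|e_1|_\omega^2+|e_2|_\omega^2)\le2$. Therefore
$$|\sigma|_{g_t}=|\sigma(e_1,e_2)|\le|e_1|_\omega|e_2|_\omega\le1.\qquad∎$$

**2.3 Lemma** *On every leaf $L$, the metric $\mu_t=|\sigma|_{g_t}^{-2}\,g_t|_L$ is complete and satisfies*
$$\operatorname{Ric}\mu_t\ge\omega|_L-\mu_t.$$
*If $\alpha^3=0$, then $\inf_{t>1}\mu_t(x)=0$ for almost every $x\in X^\circ$.*

**Proof.** The function $\log|\sigma|_{g_t}$ is proper on $X^\circ$ and has bounded gradient for the metric $|\sigma|_{g_t}^{-2}g_t$. So this metric is complete on $X^\circ$. The leaves of a non-singular foliation of a complete manifold are complete.

In local coordinates write $\sigma=\iota_v(dz_1\wedge dz_2\wedge dz_3)$. The holomorphic vector field $v$ spans $\ker\sigma$, and $|\sigma|_{g_t}^2=|v|_{g_t}^2/\det g_t$. Thus
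$$|v|_{\mu_t}^2=\det g_t.\tag{$*$}$$
It follows that $\operatorname{Ric}\mu_t=(\operatorname{Ric}g_t)|_L=(t\omega-g_t)|_L$. By (2.2) we have $g_t|_L\le\mu_t$, which gives the inequality.

Finally, $\int_Xg_t^3=(K+t\omega)^3\to\alpha^3$ as $t\to1$. The last assertion follows from $(*)$ and Fatou's lemma. ∎

**Proof of 2.1.** Choose $x\in X^\circ$ such that $\inf_t\mu_t(x)=0$ and all rational curves through $x$ are free. Let $\tilde L$ be the universal cover of the leaf through $x$, and pull $\omega$ and $\mu_t$ back to it.

(1) *There is no metric $\lambda$ on $\tilde L$ with $\operatorname{Ric}\lambda\le\omega-\lambda$.*

Given such a metric, put $w=\lambda/\mu_t$. By (2.3),
$$dd^c\log w=\operatorname{Ric}\mu_t-\operatorname{Ric}\lambda\ge(w-1)\mu_t,$$
so $dd^cw\ge(w^2-w)\mu_t$. Now (0.4b) gives $\lambda\le\mu_t$ for all $t>1$, contradicting the choice of $x$.

(2) *$\tilde L$ is not the disc, and $\int_{\tilde L}\omega\le2$.*

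On the disc, a multiple of the Poincaré metric would violate (1). So $\tilde L$ is $\mathbf P_1$ or $\mathbf C\subset\mathbf P_1$.

Suppose $\int_{\tilde L}\omega>2$. Choose a smooth function $0\le\beta\le1$ with compact support in $\tilde L$ and $\int\beta\omega>2$. Choose a positive form $\theta$ on $\mathbf P_1$ with $\int(\beta\omega-\theta)=2$. Then $\beta\omega-\theta=\operatorname{Ric}\lambda$ for some metric $\lambda$ on $\mathbf P_1$. Multiplying $\lambda$ by a small constant, we may assume $\lambda\le\theta$. This again violates (1).

(3) A holomorphic map $\mathbf C\to X$ of finite area extends to $\mathbf P_1$, by Bishop's extension theorem [Bi64] applied to its graph. In both cases we therefore get a non-constant map $f:\mathbf P_1\to X$ through $x$ with $\int f^*\omega\le2$. It is free by the choice of $x$.

(4) *The image of any free $f$ meeting $X^\circ$ is a leaf.*

Write $f^*T_X=\bigoplus\mathcal O(d_j)$ with $d_1\ge d_2\ge d_3\ge0$. Since $df\ne0$, we have $d_1\ge2$. The form $\sigma$ gives a non-zero section of $\bigoplus_{j<k}\mathcal O(-d_j-d_k)$. Hence $d_2=d_3=0$, the section vanishes nowhere, and its kernel is $\mathcal O(d_1)$. This kernel contains the image of $df$. So $f$ maps into a leaf, and onto it by compactness.

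For the map in (3), this leaf $\ell$ is a smooth rational curve. The normal bundle of a leaf is flat, hence trivial on $\ell$. Thus $K\cdot\ell=-2$ and
$$0\le\alpha\cdot\ell=\omega\cdot\ell-2\le0.\qquad∎$$

## 3. Conic bundles

**3.1 Theorem** *If $\alpha^3=0$, there is a map $\varphi:X\to Y$ of type (a), with $Y$ Kähler, which contracts exactly the null curves.*

**Proof.** The deformations of $\ell$ cover $X$, so every surface has non-negative degree on $\ell$. By (1.3) there is no null surface.

The Douady space is smooth of dimension two at $\ell$. Let $Y$ be its reduced irreducible component through $\ell$, and let $\mathcal U\subset Y\times X$ be the universal family. By flatness, $\mathcal U$ is reduced and irreducible. Its members are connected, of class $2\gamma$, and have $\chi(\mathcal O)=1$. General members are leaves by step (4) above, hence pairwise disjoint. So $p:\mathcal U\to X$ is bimeromorphic.

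Let $T$ be the image of $Y$ in the cycle space, and let $G\subset T\times X$ be the image of $\mathcal U$. Then $G\to X$ is bimeromorphic too.

(1) *$G\to X$ is finite.*

Otherwise there is an irreducible curve $B\subset T$ whose cycles $Z_b$ all contain some point $x$. Let $\Phi$ be the union of $\{x\}$ and the curves common to all $Z_b$. Only finitely many $Z_b$ are supported in $\Phi$. By connectedness, each of the others has a component which meets $\Phi$ without lying in it.

Infinitely many of these components belong to one irreducible component $W$ of $G|_B$. The image of $W$ in $X$ is a surface $E$, since otherwise it would be a curve common to all $Z_b$. The preimage of $\Phi$ in $W$ is a proper analytic subset meeting infinitely many fibres, so it contains a curve dominating $B$.

On a Kähler desingularisation of $W$, the pull-back $a$ of $\alpha$ is therefore zero both on a fibre $F$ and on a curve $H$ with $F\cdot H>0$. As $a$ is nef, (0.2) gives $a=cF$, and then $c=0$. So $E$ is null, a contradiction.

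(2) *The members of $Y$ are conics and are determined by their cycles.*

By (1) and Zariski's main theorem, $G\simeq X$. We obtain $\psi:X\to T$ whose fibres are unions of null curves. By (0.6), $R^1\psi_*\mathcal O_X=0$. Since the fibres have dimension one, $R^2\psi_*$ vanishes on ideal sheaves. Hence $H^1(\mathcal O_Z)=0$ for every subspace $Z$ supported in a fibre. In particular, all components of fibres are smooth rational curves.

A member $Z$ of $Y$ now has $h^0(\mathcal O_Z)=\chi(\mathcal O_Z)=1$, so it has no embedded points. There are three possibilities:

- $Z$ is a smooth rational curve.
- $Z$ is the union of two smooth rational curves meeting in one reduced point.
- $Z$ is the unique double structure of (1.4), with $m=-1$. This is a plane double line, because extensions of $\mathcal O_{\mathbf P_1}$ by the square-zero ideal $\mathcal O(-1)$ are classified by $H^1(T_{\mathbf P_1}(-1))=0$.

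In each case $Z$ is a conic determined by its cycle.

(3) Thus $Y\to T$ is injective, so $p$ is finite and hence an isomorphism. This defines a flat map $\varphi:X\to Y$ whose fibres are conics, and $\varphi_*\mathcal O_X=\mathcal O_Y$. Regularity descends under flat surjections, so $Y$ is smooth. On each fibre $-K$ restricts to $\mathcal O(1)$. Hence $\varphi_*(-K)$ is locally free of rank three and embeds $X$ as a conic bundle.

The fibres are simply connected, so $b_1(Y)=b_1(X)$ is even and $Y$ is Kähler [BHPV04, IV.3.1]. If $Y$ were algebraic, then $X$ would be, because $-K$ is $\varphi$-ample. Finally, the pull-back of a Kähler class of $Y$ vanishes on $\ell$, hence on $R$. So every null curve is contracted. ∎

## 4. Divisorial contractions

In this section $\alpha^3>0$.

**4.1 Lemma** *There is a surface $E$ with $\alpha^2\cdot E=0$.*

**Proof.** By (0.3) there is either such a surface or a null curve. In the second case, (0.5c) gives uncountably many null curves, since small deformations of a reduced curve are reduced. They all lie in the set $\Sigma$ of (0.3), so uncountably many lie in one surface $E$.

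On a desingularisation of $E$, two of their strict transforms have the same class $F$. Hence $F^2\ge0$. By (0.2) the pull-back $a$ of $\alpha$ is a multiple of $F$, and so $a^2=0$. ∎

Fix such an $E$. Let $\nu:S\to E$ be the minimal desingularisation of its normalisation. Then $S$ is Kähler, and $a=\nu^*\alpha$ is nef with $a^2=0$.

**4.2 Proposition** *If $E$ is null, it is the exceptional divisor of a map of type (b) which contracts exactly the null curves.*

**Proof.** We have $a\cdot\nu^*\omega=0$ and $(\nu^*\omega)^2>0$, so $a=0$ by (0.2). Thus every curve in $E$ is null. Conversely, $r=-E\cdot\gamma$ is positive by (1.3), so every null curve lies in $E$.

Put $A=-K|_E$ and $D=-E|_E$. Then $A^2=\omega^2\cdot E>0$, so $S$ is projective and $E$ is Moishezon. As $A$ is positive on all curves, it is ample by the Nakai–Moishezon criterion. Hence $D\equiv rA$ is ample too, and (0.7a) gives the contraction $\varphi$.

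For $M\in\{K,0,-K,-E\}$, apply (0.6) to $M$ and to $M-E$. This gives $H^i(E,M|_E)=0$ for $i>0$. In particular $\chi(\mathcal O_E)=1$. Since $K_E=-A-D$, Riemann–Roch for the divisor $E$ yields
$$h^0(E,L)=1+\tfrac12L\cdot(L+A+D)\qquad\text{for }L=-A,\ A,\ D.$$

Taking $L=-A$ gives $A\cdot D=2$. As $A$ and $D$ are proportional, $(A^2,D^2)$ is $(4,1)$, $(1,4)$ or $(2,2)$. Let $P$ be $D$, $A$, $D$ in these three cases respectively. The formula gives $h^0(P)=P^2+2$.

By (0.7c), the first two cases are $(E,N_E)=(\mathbf P_2,\mathcal O(-1))$ and $(\mathbf P_2,\mathcal O(-2))$. In the third, $E$ is an irreducible quadric with $N_E=\mathcal O(-1)$. ∎

**4.3 Proposition** *If $E$ is not null, it is the exceptional divisor of a map of type (c) which contracts exactly the null curves.*

**Proof.** (1) *We have $\alpha\cdot E^2<0$.*

The form $q(x,y)=\alpha\cdot x\cdot y$ is a limit of forms as in (0.2), so it has at most one positive eigenvalue. Since $q(\alpha,\alpha)>0$, it is negative semidefinite on the $q$-orthogonal complement of $\alpha$, which contains $E$. If $q(E,E)=0$, then $E$ lies in the kernel of $q$ by Cauchy–Schwarz. But $q(E,\omega)>0$.

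(2) *There is a fibration $S\to B$ with general fibre $F\simeq\mathbf P_1$ such that $a=cF$ with $c>0$.*

By adjunction,
$$K_S=\nu^*(K+E)-\Delta,$$
where $\Delta$ is effective and contains every curve mapping onto a curve of $\operatorname{Sing}E$. Hence
$$K_S\cdot a\le-\alpha\cdot\omega\cdot E+\alpha\cdot E^2<0.$$
So $p_g(S)=0$, the surface $S$ is projective, and $a$ is the class of a non-zero nef $\mathbf R$-divisor.

Blow down $(-1)$-curves on which $a$ vanishes for as long as possible. We reach a surface $S'$ on which $a$ is still nef, with $a^2=0$ and $K_{S'}\cdot a<0$. The cone theorem for surfaces gives $a=\xi+\sum c_iC_i$ with $c_i>0$, where $\xi\in\overline{NE}(S')$, $K_{S'}\cdot\xi\ge0$, and the $C_i$ are extremal rational curves. The sum is non-empty, and $a^2=0$ forces $a\cdot C_1=0$. So $C_1$ is neither a $(-1)$-curve nor a line in $\mathbf P_2$. It is therefore a fibre of a ruling, and (0.2) gives the claim.

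(3) *All null curves have degree one. All but finitely many are smooth rational, have normal bundle $\mathcal O\oplus\mathcal O(-1)$, and meet no other null curve.* We call these curves *good*.

In the equation
$$-2=\nu^*K\cdot F+\nu^*E\cdot F-\Delta\cdot F,$$
the first two terms on the right are negative integers by (1) and (2), while $\Delta\cdot F\ge0$. So both equal $-1$, and $\Delta\cdot F=0$.

Consequently each cycle $\nu_*F_b$, $b\in B$, is a single null curve $C_b$ of degree one, and $E\cdot\gamma=-1$. Every null curve thus lies in $E$. Since $a=cF$, it is one of the $C_b$.

Both $\Delta$ and the $\nu$-exceptional curves have degree zero on $F$. So $\nu^{-1}(\operatorname{Sing}E)$ lies in finitely many fibres. Any other smooth fibre maps isomorphically to a curve $C_b$ disjoint from the remaining ones. Its normal bundle sequence $0\to\mathcal O\to N_{C_b}\to\mathcal O(-1)\to0$ splits.

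(4) *Every null curve is good.*

By (0.5c), each $C_b$ moves in a flat family of positive dimension. The nearby members are null curves, so some are good. Hence $\chi(\mathcal O_{C_b})=1$ and $C_b\simeq\mathbf P_1$.

Now let $\mathcal Z$ be the set of CM curves of class $2\gamma$ with $\chi(\mathcal O)\le1$. Its elements are the unions of two intersecting null curves and the double structures of (1.4). None involves a good curve, and each is determined by its cycle. So $\mathcal Z$ is finite.

On the other hand, $\mathcal Z$ is open in the Douady space, and by (0.5c) it has dimension at least two at each of its points. Hence $\mathcal Z$ is empty. The null curves are therefore pairwise disjoint, and by (1.4) they all have normal bundle $\mathcal O\oplus\mathcal O(-1)$.

(5) The null curves are exactly the one-dimensional subspaces of class $\gamma$ with $\chi(\mathcal O)=1$, since extra points would increase $\chi$. So they form an open and closed part $\Gamma$ of the Douady space. It is smooth of dimension one, because $h^0(N_{C_b})=1$ and $h^1(N_{C_b})=0$. Each component of $\Gamma$ is compact and sweeps out $E$. By disjointness there is only one component.

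The universal $\mathbf P_1$-bundle over $\Gamma$ maps bijectively onto $E$. This map is an immersion into $X$, because a non-zero section of $N_{C_b}$ has no zeros. So $E$ is a $\mathbf P_1$-bundle over $\Gamma$ with $E\cdot C_b=-1$, and (0.7b) applies. ∎

## 5. The Kähler property

**5.1 Proposition** *In (4.2) and (4.3), the space $Y$ is Kähler.*

**Proof.** Put $\Gamma=\varphi(E)$ and identify $Y\setminus\Gamma$ with $X\setminus E$. It suffices to find Kähler forms $\omega'$ on $X$ and $\eta$ on a neighbourhood $V$ of $\Gamma$ such that
$$\omega'=\eta+dd^cu\ \text{ on }V\setminus\Gamma,\qquad u\to-\infty\ \text{ along }\Gamma.$$
Indeed, after shrinking $V$ we have $u>-m$ near $\partial V$ for some $m$. Choose a smooth convex function $h$ which is constant near $-\infty$ and is the identity on $[-m,\infty)$. Then $0\le h'\le1$ and
$$\eta+dd^ch(u)\ge(1-h'(u))\,\eta+h'(u)\,\omega'>0.$$
This form equals $\eta$ near $\Gamma$ and $\omega'$ near $\partial V$. So it extends by $\omega'$ to a Kähler form on $Y$.

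*Type (b).* Take $\omega'=\omega$. With $r$ as in (4.2), the class $\omega+\frac1rE$ vanishes on the lines of $E$, which span $H_2(E,\mathbf R)$. So it vanishes on $U=\varphi^{-1}(V)$ for a small Stein neighbourhood $V$ of the point $\Gamma$.

By (0.6), $H^1(U,\mathcal O)=0$. Hence the current $\omega+\frac1r[E]$ equals $dd^cv$ on $U$, and $v$ has a logarithmic pole along $E$. Let $\rho$ be the squared norm in a local embedding of $V$. Take $\eta=dd^c\rho$ and $u=v-\rho$.

*Type (c).* Take a Kähler form $\omega'$ in $\alpha+\varepsilon\omega$. On the manifold $Y$, write the closed positive current $\varphi_*\omega'$ as $\eta+dd^cu$ with $\eta$ smooth. Its pull-back is $\omega'+c[E]$, and intersecting with a null curve gives $c=\varepsilon$. So $u\to-\infty$ along $\Gamma$.

Fix a curve $H\subset E$ dominating $\Gamma$. It is not null, so for small $\varepsilon>0$
$$\varphi^*\eta\cdot H=\alpha\cdot H+\varepsilon(\omega+E)\cdot H>0.$$
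Thus $\int_\Gamma\eta>0$. After adding $dd^c$ of a smooth function, we may assume $\eta|_\Gamma>0$. Adding a large multiple of $dd^c\operatorname{dist}(\cdot,\Gamma)^2$ then makes $\eta$ Kähler near $\Gamma$. These changes alter $u$ only by a smooth function. ∎

**(5.2) Proof of the Main Theorem.** If $\alpha^3=0$, apply (3.1). If $\alpha^3>0$, apply (4.1)–(4.3) and (5.1). In each case $Y$ is Kähler and $\varphi$ contracts exactly the null curves. Some of these are rational and all are $K$-negative, which proves (1) as well as (2).

Since $R$ contains the class of a curve, $R=\overline{NE}(X)\cap\alpha^\perp$. As $\alpha$ is nef, this ray is extremal. In case (a), $X$ is covered by $K$-negative curves, so $\kappa(X)=-\infty$. ∎

## References

[Ba75] Barlet, D.: Espace analytique réduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie. Lecture Notes in Math. 482, 1–158 (1975)

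[BHPV04] Barth, W.; Hulek, K.; Peters, C.; Van de Ven, A.: Compact complex surfaces, 2nd ed. Springer 2004

[Bi64] Bishop, E.: Conditions for the analyticity of certain sets. Michigan Math. J. 11, 289–304 (1964)

[Br06] Brunella, M.: A positivity property for foliations on compact Kähler manifolds. Internat. J. Math. 17, 35–43 (2006)

[CP97] Campana, F.; Peternell, T.: Towards a Mori theory on compact Kähler threefolds, I. Math. Nachr. 187, 29–59 (1997)

[CY75] Cheng, S.-Y.; Yau, S.-T.: Differential equations on Riemannian manifolds and their geometric applications. Comm. Pure Appl. Math. 28, 333–354 (1975)

[DGX26] Du, Y.-H.; Guo, B.; Xie, S.-Y.: Analytic construction of rational curves on Fano manifolds. arXiv:2609.11612

[DP04] Demailly, J.-P.; Păun, M.: Numerical characterization of the Kähler cone of a compact Kähler manifold. Ann. Math. 159, 1247–1274 (2004)

[FN71] Fujiki, A.; Nakano, S.: Supplement to "On the inverse of monoidal transformation". Publ. RIMS 7, 637–644 (1971/72)

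[Fu78] Fujiki, A.: Closedness of the Douady spaces of compact Kähler spaces. Publ. RIMS 14, 1–52 (1978)

[Gr62] Grauert, H.: Über Modifikationen und exzeptionelle analytische Mengen. Math. Ann. 146, 331–368 (1962)

[HP15] Höring, A.; Peternell, T.: Mori fibre spaces for Kähler threefolds. J. Math. Sci. Univ. Tokyo 22, 219–246 (2015)

[HP16] Höring, A.; Peternell, T.: Minimal models for Kähler threefolds. Invent. Math. 203, 217–264 (2016)

[HX26] Hacon, C.; Xie, L.: On the Kähler MMP and the transcendental base-point-free theorem. arXiv:2607.24986

[KO73] Kobayashi, S.; Ochiai, T.: Characterizations of complex projective spaces and hyperquadrics. J. Math. Kyoto Univ. 13, 31–47 (1973)

[Ko96] Kollár, J.: Rational curves on algebraic varieties. Springer 1996

[LSWZ26] Li, Y.; Sun, H.; Wang, Z.; Zhou, X.: Disc functionals and rational curves. arXiv:2611.30833

[Mo82] Mori, S.: Threefolds whose canonical bundles are not numerically effective. Ann. Math. 116, 133–176 (1982)

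[Na87] Nakayama, N.: The lower semi-continuity of the plurigenera of complex varieties. Adv. Stud. Pure Math. 10, 551–590 (1987)

[Ou25] Ou, W.: A characterization of uniruled compact Kähler manifolds. arXiv:2501.18088

[Pe98] Peternell, T.: Towards a Mori theory on compact Kähler threefolds, II. arXiv:math/9802019

[Pe01] Peternell, T.: Towards a Mori theory on compact Kähler threefolds, III. Bull. Soc. Math. France 129, 339–356 (2001)

[TZ15] Tosatti, V.; Zhang, Y.: Finite time collapsing of the Kähler–Ricci flow on threefolds. arXiv:1507.08397

[WY16] Wu, D.; Yau, S.-T.: Negative holomorphic curvature and positive canonical bundle. Invent. Math. 204, 595–604 (2016)

[Ya78] Yau, S.-T.: On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I. Comm. Pure Appl. Math. 31, 339–411 (1978)
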